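\documentclass[10pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

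\title[Orbital Varieties beyond Spherical Orbits]{Orbital Varieties and Unipotent Representations beyond Spherical Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The construction of Graham and Vogan attaches an infinitesimal character to an orbital variety whenever it can be carried out. Pietraho compared these characters with the unipotent ones for spherical orbits of classical groups. We show that the unipotent character of every rigid orbit of a classical group arises in this way. Conversely, we show that every character which arises belongs to a one-dimensional representation of the finite $W$-algebra, provided that the orbit is spherical (in any type), or is of type $A$, or is classical with every part greater than one occurring an even number of times. Together these results determine the Graham--Vogan characters of infinitely many rigid orbits that are not spherical.
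\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex simple Lie group and $\Orb$ a nilpotent coadjoint orbit. The orbit method predicts a finite set of unipotent representations attached to $\Orb$. W.~Graham and D.~Vogan \cite{GV} proposed a geometric way to find them. Its input is an orbital variety $\V\subset\Orb$, together with a character of the stabilizer of $\V$ that accounts for the half-density bundle of $\V$. Its output is a subspace of a degenerate principal series representation, and with it an infinitesimal character. We write $GV(\Orb)$ for the set of infinitesimal characters obtained in this way.

T.~Pietraho \cite{P} studied this set for spherical orbits of classical groups, measuring it against a list of characters derived from the work of W.~M.~McGovern \cite{McG}. For rigid spherical orbits and for model orbits, he showed that every character on the list occurs. For rigid spherical orbits that are not model orbits, he showed that no others do. His calculations take place at a point of a dense Borel orbit in $\V$, and for larger nilpotent orbits he found that they produce too many characters.

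A standard of comparison is now available for every orbit. Let $Qu(\Orb)$ be the set of central characters of one-dimensional representations of the finite $W$-algebra of $\Orb$. Each of them is the infinitesimal character of a completely prime primitive ideal with associated variety $\overline\Orb$. The set $Qu(\Orb)$ contains the unipotent infinitesimal character attached to $\Orb$ by Losev, Mason-Brown and Matvieievskyi \cite{LMM}, and for a rigid orbit of a classical group it contains nothing else \cite{PT}. Our results can be summarized as follows.

\medskip
\noindent{\bf Theorems \ref{thm:all} and \ref{thm:ic}.} {\it Let $\Orb$ be a nilpotent orbit of a complex simple Lie group $G$.
\begin{enumerate}[(i)]
\item If $G$ has type $B$, $C$ or $D$, then the explicit character $\chi_\Orb$ of \eqref{eq:chi} lies in $GV(\Orb)\cap Qu(\Orb)$. For rigid $\Orb$ it is the unipotent infinitesimal character.
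\item We have $GV(\Orb)\subset Qu(\Orb)$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\Orb$ is spherical, with $G$ of any type;
\item $G$ has type $A$;
\item $G$ has type $B$, $C$ or $D$, and every part greater than $1$ in the partition of $\Orb$ has even multiplicity.
\end{enumerate}
\end{enumerate}
In particular, $GV(\Orb)=\{\chi_\Orb\}$ for every rigid orbit of type $B$, $C$ or $D$ that satisfies {\rm(a)} or {\rm(c)}.}
\medskip

Case (c) includes rigid orbits with arbitrarily large Jordan blocks. One example is $[3^2,2^4,1^2]$ in $\spl_{16}$, whose only Graham--Vogan character is $(4,3,2,2,1,1,1,0)$. In (ii) we do not assume that the orbital variety is smooth or has a dense orbit. We do use the half-density bundle over its whole smooth part, taken in the universal cover of $\Orb$. A dense orbit alone does not suffice: in \S\ref{sec:model} we exhibit a rigid spherical orbit for which the test at a single point admits a two-parameter family of characters.

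One would like to have $GV(\Orb)=\{\chi_\Orb\}$ for all rigid orbits of classical groups, and we fall short of this. For the rigid orbits outside (a) and (c), such as $[3^2,2,1^2]$, we prove that $\chi_\Orb$ occurs. We exclude other characters only when they come from algebraic data on smooth orbital varieties (Corollary \ref{cor:smooth}).

The proof replaces computations with tableaux by the geometry of Springer fibers. A torus action provides smooth charts on each component and reduces the problem to Levi subalgebras in which the centralizer has rank one. We then quantize the union of the charts by a theorem of Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP}. The idea of quantizing orbital varieties is due to Joseph \cite{Jo2,Jo3}. Our use of attracting Lagrangians is modeled on \cite{MO} and on the highest weight theory of $W$-algebras \cite{BGK,Lo1}. Fresse and Melnikov \cite{FM2} proved that every classical orbit contains a smooth orbital variety; for (i) we need one whose canonical bundle is also under control.

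Section \ref{sec:prelim} recalls the construction and restates its requirements on the Springer fiber. Section \ref{sec:rank} opens with an example and then carries out the reduction to rank one. Section \ref{sec:inf} contains the quantization argument and the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Graham--Vogan Construction}

We take $G$ simply connected and identify $\g^*$ with $\g$. Fix a Borel subalgebra $\fb=\mathfrak h\oplus\n$, with Weyl group $W$ and half-sum of positive roots $\rho$. Weights are regarded as characters of $\fb$. Fix $e\in\Orb$. An {\it orbital variety} is an irreducible component $\V$ of $\Orb\cap\n$. It has dimension $\frac12\dim\Orb$, and its stabilizer $Q$ is a parabolic subgroup.

The admissible orbit data of $\Orb$ become trivial on the universal cover $G/G_e^\circ$, and we work on that cover. Thus $\V^0$ will denote the smooth part of an irreducible component of the preimage of $\V$. If distinct components of the preimage are disjoint, as they always are in type $A$, then $\V^0$ is a covering of the smooth part of $\V$. Otherwise it also retains the smooth branches of $\V$ through the points where those components meet.

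The construction requires a smooth character $\gamma$ of $Q$ and a $Q$-equivariant isomorphism between the half-density bundle of $\V^0$ and $\V^0\times\C_\gamma$; see \cite[\S2.1]{P}. We call such a pair a {\it datum}. Let $\lambda$ be the complex-linear part of $d\gamma$. In the normalization of \cite{P}, the resulting space lies in a degenerate principal series representation with infinitesimal character $\chi=\lambda+\rho$. The antilinear part behaves in the same way, and we do not record it.

\begin{definition}
$GV(\Orb)$ is the set of $W$-orbits of the weights $\chi$ obtained from all data on all orbital varieties of $\Orb$.
\end{definition}

Like \cite{P}, we do not address whether the Graham--Vogan space itself is nonzero. Comparing the actions of a stabilizer on the two bundles gives
\begin{equation}\label{eq:iso}
\lambda(Y)=-\tfrac12\tr(Y\,|\,T_x\V^0)\qquad\text{for all }x\in\V^0,\ Y\in\mathfrak q_x .
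\end{equation}

Suppose that a power $K_{\V^0}^m$ of the canonical bundle has a nowhere vanishing regular section $\omega$. By Rosenlicht's theorem on units, $\omega$ is automatically a $Q$-eigenvector. Call its weight $2m\lambda$. Then $|\omega|^{1/m}$ defines a datum with $\chi=\lambda+\rho$. We call data of this kind {\it algebraic}.

\subsection{Orbital Varieties and Springer Fibers}

Let $\B=G/B$ and let $\B_e$ be the Springer fiber. Put $\Lb_\mu=G\times_B\C_\mu$, so that $K_\B=\Lb_{2\rho}$. For complex $\mu$ we read $\Lb_\mu$ in the Picard group tensored with $\C$. The chosen component over $\V$ corresponds to an irreducible component $X$ of $\B_e$, and
\begin{equation}\label{eq:Z}
G\times_B\V^0\;\cong\;G\times_{G_e^\circ}X^0 ,
\end{equation}
where $X^0$ is the smooth part of $X$.

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ and let $T$ be a maximal torus in its centralizer. Given a weight $\chi$ and a $T$-fixed point $p=gB$ of $X^0$, let $d_p\in\mathfrak t^*$ be the weight of $K_{X^0}^{-1}\otimes\Lb_{2\chi}$ at $p$:
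$$d_p(Y)=\tr(Y\,|\,T_pX)+2\chi(\Ad(g)^{-1}Y).$$

\begin{definition}
The weight $\chi$ is {\it balanced} on $X$ if $d_p$ is the same for all $T$-fixed points $p\in X^0$.
\end{definition}

\begin{lemma}\label{lem:translate}
Let $x\in\V^0$ correspond to $p=gB$, and put $Y'=\Ad(g)^{-1}Y$. Then
$$d_p(Y)=\tr(Y'\,|\,T_x\V^0)+2(\chi-\rho)(Y').$$
If $\chi$ comes from a datum, then it is balanced on $X$. If the datum is algebraic, then $K_{X^0}=\Lb_{2\chi}$ in $\Pic(X^0)\otimes\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, one and the same tangent space is built from $\g/\fb$ and $T_x\V^0$, and also from $T_e\Orb$ and $T_pX$. The trace on $\g/\fb$ is $-2\rho$, and the trace on the symplectic space $T_e\Orb$ is zero. This proves the formula, and \eqref{eq:iso} then gives $d_p=0$. In the same way, $K_{X^0}$ is the product of $\Lb_{2\rho}$ with the bundle induced from $K_{\V^0}$. For an algebraic datum the latter is $\Lb_{2\lambda}$.
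\end{proof}

We will use two standard consequences of the Bia\l ynicki-Birula decomposition \cite{BB} and the localization theorem. Let $Z$ be a smooth projective $T$-variety with finitely many fixed points. Then $H^1(Z,\sO)=0$, and an equivariant line bundle on $Z$ with weight zero at every fixed point is equivariantly trivial.

\begin{lemma}\label{lem:sl2}
Suppose that $T$ lies in a subgroup $R\subset G_e$ isogenous to $SL_2$, has dimension one, and has finitely many fixed points on $X$.
\begin{enumerate}[(i)]
\item If $\chi$ is balanced on $X$, then every $d_p$ is zero.
\item If $X$ is the preimage of a curve in a partial flag variety, then $X$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The nontrivial Weyl group element of $R$ permutes the fixed points of $X^0$ and changes the sign of $d_p$, which gives (i). In (ii), $R$ acts nontrivially on the curve, because $T$ has finitely many fixed points there. A one-dimensional $R$-orbit is a projective line, so the curve is a single orbit.
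\end{proof}

For a simple root $\alpha$, an {\it $\alpha$-line} is a fiber of $\B\to G/P_\alpha$. The bundle $\Lb_\mu$ has degree $-\mu(\alpha^\vee)$ on such a line.

\section{Restriction to Rank One}\label{sec:rank}

\subsection{Model Example}\label{sec:model}

Let $G=Spin(8)$, with simple roots $\alpha_1,\dots,\alpha_4$ and branch node $\alpha_2$. Take $e=e_{\alpha_1}+e_{\alpha_3}+e_{\alpha_4}$. Its orbit has partition $[3,2^2,1]$ and dimension $16$, and it is rigid and spherical. The Lie algebra of $T$ is spanned by
$$Y=\alpha_1^\vee+2\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee ,$$
and Lemma \ref{lem:sl2} applies. Under $Y$, the space $[\fb,e]$ has weight $0$ with multiplicity three and weight $1$ with multiplicity five. So it has dimension $8$, and $Be$ is dense in an orbital variety $\V$. The Levi factor of its stabilizer has the single simple root $\alpha_2$.

Write $\chi_i=\chi(\alpha_i^\vee)$, and note that $\rho(Y)=5$. The weight $\chi-\rho$ is a character of $\mathfrak q$ satisfying \eqref{eq:iso} at the point $e$ exactly when
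\begin{equation}\label{eq:onepoint}
\chi_2=1,\qquad \chi_1+\chi_3+\chi_4=\tfrac12 .
\end{equation}
So the test on the dense orbit, which is the one used in \cite{P}, has a two-parameter family of solutions. (This is a model orbit, and the inclusion theorem in \cite[\S4.3]{P} excludes it.) The other fixed points rule out all of these solutions.

\begin{proposition}\label{prop:D4}
Here $\B_e$ has two components. No weight is balanced on the component $X$ corresponding to $\V$, and the other component is smooth.
\end{proposition}

\begin{proof}
Let $P$ be the standard parabolic subgroup with Levi roots $\alpha_1,\alpha_2,\alpha_3$. Then $G/P$ is the quadric of isotropic lines in an eight-dimensional representation, on which $e$ has type $[3,2^2,1]$. The isotropic lines in $\ker e$ form a projective plane. This plane consists of two $G_e^\circ$-orbits, the point $\im e^2$ and its complement $\Omega$.

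Over the point, the fiber of $\B_e\to G/P$ is a Springer fiber of type $[2^2,1^2]$ in $\so_6$. Its dimension is $3$, while $\dim\B_e=4$. The base point of $G/P$ lies in $\Omega$, and the fiber over it is the Springer fiber of $e'=e_{\alpha_1}+e_{\alpha_3}$ in $\mathfrak{sl}_4$. That fiber has two smooth components. One of them, $X'$, is ruled by $\alpha_2$-lines and is the only one through the base point of $\B$. The other, $X''$, is ruled both by $\alpha_1$-lines and by $\alpha_3$-lines. Hence $\B_e$ has two components, which over $\Omega$ are homogeneous bundles with fibers $X'$ and $X''$. The first is $X$.

Triality preserves $X$, and therefore preserves the second component. So that component is ruled by lines of the three types $\alpha_1,\alpha_3,\alpha_4$. It is thus the preimage of a curve, and it is smooth by Lemma \ref{lem:sl2}(ii).

Now suppose that $\chi$ is balanced on $X$. Lemmas \ref{lem:translate} and \ref{lem:sl2}(i) give $\chi(Y)=5/2$. The variety $X$ is smooth along $X'$, and the normal bundle of $X'$ has the same weights at all fixed points. So $\chi$ is balanced on $X'$ as well. Comparing the two fixed points of the $\alpha_2$-line through the base point shows that $K_{X'}$ and $\Lb_{2\chi}$ have the same degree on that line. Hence $\chi_2=1$, and \eqref{eq:onepoint} holds.

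Next apply the same two lemmas in $\mathfrak{sl}_4$, with $Y'=\alpha_2^\vee+\frac12(\alpha_1^\vee+\alpha_3^\vee)$. We have $\rho(Y')=2$, and $Y'$ has trace $2$ on the tangent space $[\fb\cap\mathfrak{sl}_4,e']$ to the orbital variety. So $\chi(Y')=1$, that is, $\chi_1+\chi_3=0$. By triality, $\chi_1+\chi_4$ and $\chi_3+\chi_4$ vanish too. This contradicts \eqref{eq:onepoint}.
\end{proof}

\subsection{Attracting Sets}

In this subsection we assume that $e$ is regular in a Levi subalgebra. We may take this subalgebra to be the centralizer $\mathfrak l$ of $T$, and then $T$ has finitely many fixed points on $\B_e$.

Let $S=e+\g_f$ be the Slodowy slice and $\widetilde S$ its preimage in $T^*\B$. It is a smooth symplectic variety, $T$ preserves its symplectic form, and $\B_e\subset\widetilde S$ is Lagrangian of pure dimension $\frac12\dim\widetilde S$.

A cocharacter $\sigma$ of $T$ determines a parabolic subgroup $P_\sigma$ with Levi factor $M_\sigma=Z_G(\sigma)$. The $P_\sigma$-orbits on $\B$ are the attracting sets of the components of $\B^\sigma$, and each such component is a flag variety of $M_\sigma$. Exactly one $P_\sigma$-orbit meets $X$ in a dense open subset. Call that subset $U_\sigma$.

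\begin{lemma}\label{lem:attr}
The map $p\mapsto\lim_{s\to0}\sigma(s)p$ makes $U_\sigma$ an affine space bundle over a component $X_\sigma$ of the Springer fiber of $e$ for $M_\sigma$. If $\chi$ is balanced on $X$, then the weight defining $\Lb_\chi|_{X_\sigma}$ is balanced on $X_\sigma$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $\widetilde S^\sigma$ that contains the limits, and $\pi\colon C^+\to C$ its attracting set. Then $C$ is the analogue of $\widetilde S$ for $M_\sigma$, and $U_\sigma=X\cap C^+$. By \cite{BB}, $\pi$ is an affine space bundle. The symplectic form pairs the positive and negative weights of $\sigma$, so the fibers of $\pi$ have dimension $\dim X-\frac12\dim C$.

Let $X_\sigma$ be the closure of $\pi(U_\sigma)$. It lies in the Springer fiber for $M_\sigma$, so $\dim X_\sigma\le\frac12\dim C$. Therefore $\pi^{-1}(X_\sigma)$ is irreducible of dimension at most $\dim X$. It contains $U_\sigma$ as a closed subset, so the two are equal, and $\dim X_\sigma=\frac12\dim C$.

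A smooth point $p$ of $X_\sigma$ is consequently a smooth point of $X$, and $T_pX/T_pX_\sigma$ is the part of $T_p\widetilde S$ on which $\sigma$ has positive weights. The map $T^*\B\to\g$ is transverse to $S$. So at every $T$-fixed point $p$, the $T$-character of $T_p\widetilde S$ is that of $\g_f$ minus $\dim\mathfrak h$ trivial characters. Hence the functionals $d_p$ for $X$ and for $X_\sigma$ differ by a constant.
\end{proof}

The nonzero weights of $T$ on $\g$ divide the real span of the cocharacters into facets, and $U_\sigma$ depends only on the facet of $\sigma$. We call the open facets {\it chambers} and those of codimension one {\it panels}. For a chamber $\theta$ we have $M_\theta=Z_G(T)$, so $X_\theta$ is a point and $U_\theta$ is an affine space. If $\sigma$ is a panel of $\theta$, then $P_\theta\subset P_\sigma$ and so $U_\theta\subset U_\sigma$. The semisimple rank of $M_\sigma$ then exceeds that of $\mathfrak l$ by one.

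\begin{proposition}\label{prop:U}
Suppose that $X_\sigma$ is smooth for every panel $\sigma$. Then $X$ contains a smooth $T$-stable dense open subset $U$ such that
$$H^0(U,\sO)=\C,\qquad H^1(U,\sO)^T=0,$$
and $K_U=\Lb_{2\chi}$ in $\Pic(U)\otimes\C$ for every $\chi$ that is balanced on $X$.
\end{proposition}

\begin{proof}
If $T$ is trivial, then $X$ is a point. Otherwise let $U$ be the union of the $U_\sigma$ over all panels. It is smooth by Lemma \ref{lem:attr}. For a chamber $\theta$, the nonconstant $T$-eigenfunctions on $U_\theta$ have $\theta$-weights of one strict sign, and those on $U_{-\theta}$ have the opposite sign. So $H^0(U,\sO)=\C$.

We will use the following observation twice. Let $f_{\sigma\tau}$ be an additive or multiplicative \v Cech $1$-cocycle of $T$-invariant functions for the cover $\{U_\sigma\}$. If $\sigma$ and $\tau$ are panels of one chamber $\theta$, then $f_{\sigma\tau}$ is an invariant regular function on $U_\theta$, so it is constant. Any two panels are joined by a chain of such pairs, and the cocycle relation holds in the function field of $X$. Hence every $f_{\sigma\tau}$ is constant. Fixing one panel $\sigma_0$, we see that the cocycle is the coboundary of the constants $f_{\sigma\sigma_0}$.

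The projection $\pi\colon U_\sigma\to X_\sigma$ is affine, and the part of $\pi_*\sO$ of $\sigma$-weight zero is $\sO_{X_\sigma}$. Thus $H^1(U_\sigma,\sO)^T=H^1(X_\sigma,\sO)^T=0$. An invariant class in $H^1(U,\sO)$ is therefore represented by a cocycle as above, and so it vanishes.

Next let $\Lb$ be an equivariant line bundle on $U$ with weight zero at every fixed point. It has an invariant nowhere vanishing section on each $X_\sigma$. The part of $\pi_*\Lb$ of $\sigma$-weight zero is $\Lb|_{X_\sigma}$, so this section extends to an invariant section $s_\sigma$ on $U_\sigma$. The zero set of $s_\sigma$ is closed, is stable under $\sigma$, and misses $X_\sigma$. So it is empty. By the observation, the $s_\sigma$ glue after rescaling, and $\Lb$ is equivariantly trivial.

We have shown that $\Pic^T(U)$ injects into the product of the character groups of $T$ over the finitely many fixed points. This remains true after tensoring with $\C$. If $\chi$ is balanced, it follows that $K_U^{-1}\otimes\Lb_{2\chi}$ is the trivial bundle twisted by an element of $\mathfrak t^*$.
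\end{proof}

\subsection{Components in Rank One}

It remains to check the smoothness of the $X_\sigma$. In type $A$, all components of $\B_e$ are smooth if and only if the partition of $e$ is a hook, has two parts, has the form $[a,b,1]$, or is $[2^3]$ \cite{FM1}. We transfer some of these cases to the other types. The two-row case is already known; see \cite{ILW}.

\begin{lemma}\label{lem:smooth}
All components of $\B_e$ are smooth in the following cases:
\begin{enumerate}[(i)]
\item $[a,a]$ in $\spl_{2a}$ or $\so_{2a}$, $[a,a,1]$ in $\so_{2a+1}$ with $a$ odd, and $[2^3]$ in $\spl_6$;
\item $[a,a,1]$ in $\so_{2a+1}$ with $a$ even;
\item $[3,2^2]$ in $\so_7$;
\item the eight-dimensional orbit of $G_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), write $\g$ as the fixed algebra of an involution $\iota$ of $\gl(E)$. We mark objects for $\gl(E)$ with a superscript $A$. It is enough to find an $\iota$-stable component $X^A$ of $\B_e^A$ that contains $X$. Indeed, $X^A$ is smooth by \cite{FM1}, hence so is its fixed locus, and $X$ is an irreducible component of that locus.

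(i) All parts have the same parity, so $h$ defines an even grading of $\gl(E)$. Let $P^A$ be the associated parabolic subgroup, with nilradical $\fu^A$. By \cite[\S3]{DLP}, the intersection of $\B_e^A$ with the $P^A$-orbit of a Borel subalgebra $\fb'$ is smooth, of codimension $\dim\fu^A/(\fu^A\cap\fb')$ in that orbit. Its dimension is therefore that of the flag variety of the Levi factor, which equals $\dim\B_e^A$. A dense open subset of $X$ lies in a single connected component of one such intersection. This component is $\iota$-stable, since it contains fixed points of $\iota$. Its closure is the required $X^A$.

(ii) By \cite{Jo2} there is $w\in W$ such that $\Orb$ meets $\n\cap w\n$ densely and $\V=\overline{B(\n\cap w\n)}\cap\Orb$. We claim that $x^a=0$ for all $x\in\n^A\cap w\n^A$. Granting this, the generic element of $\n^A\cap w\n^A$ also has type $[a,a,1]$. So $w$ defines an $\iota$-stable orbital variety of type $A$ that contains $\V$, and this gives $X^A$.

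Use a basis $v_{-a},\dots,v_a$ of $E$ for which $\g$ is spanned by the matrices $E_{jk}-E_{-k,-j}$. Write $j\prec k$ when $E_{jk}\in\n^A\cap w\n^A$. This partial order is reversed by negation, and $j\prec-j$ implies $j\prec0\prec-j$. If the claim fails, a longest chain $C$ has at least $a+1$ elements. We construct $y\in\n\cap w\n$ with $y^a\ne0$, which is a contradiction.

If $C\cap-C$ is empty, let $y$ be the sum of the $E_{jk}-E_{-k,-j}$ over consecutive elements $j\prec k$ of $C$. It acts as a single Jordan block on the span of the $v_j$ with $j\in C$.

Otherwise choose $i\le0$ with $\pm i\in C$ and $|i|$ minimal. By maximality, the parts of $C$ below $i$ and above $-i$ have the same length, and we may assume that they are negatives of each other. Let $D$ be the part strictly between $i$ and $-i$, so that $D\cap-D$ is empty. If $i<0$, then $D$ is nonempty by maximality. If moreover $|D|$ is even, then $|C|$ is even and so at least $a+2$; in that case delete one element of $D$. Now let $y$ be the sum of the $E_{jk}-E_{-k,-j}$ over consecutive $j\prec k$ in $C$ with $k\le-i$. For $i=0$ this is again a single Jordan block on the span of $C$. For $i<0$, the two paths through $D$ and $-D$ give
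$$y^{|D|+1}v_{-i}=\big(1+(-1)^{|D|+1}\big)v_i=2v_i .$$
In both cases $y^{|C|-1}\neq0$.

(iii) Regard points of $\B_e$ as isotropic flags $F_1\subset F_2\subset F_3$. Here $\dim\B_e=3$. As a module for $SL_2\subset G_e$, we have $\ker e=\C^2\oplus\C y$, where $\C y=\im e^2$. The flags with $F_1=\C y$ form a surface, so every component dominates the plane $\mathbb P(\ker e)$. For any other $F_1$, the type of $e$ on $F_1^\perp/F_1$ is $[3,1^2]$, and the fiber is a chain of three lines. On the middle line, $F_2=F_1+\C y$ and $F_3$ is arbitrary. On each of the other two, $F_3$ is fixed and $F_2$ is arbitrary. The complement of a point in the plane is simply connected, so each line gives one component.

The middle component is a tower of $\mathbb P^1$-bundles. Each of the others is a $\mathbb P^1$-bundle over the closure of the graph of an $SL_2$-equivariant rational map $F_1\mapsto F_3$. Embed the variety of all $F_3$ in the projectivized spin module, which is a sum of standard and trivial $SL_2$-modules. The open $SL_2$-orbit in the plane has unipotent stabilizers. So the map has the form $[v+y]\mapsto[\phi(v)+z]$, with $\phi$ linear and equivariant and $z$ invariant. The closure of its graph is the plane or its blow-up at $[y]$, and both are smooth.

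(iv) Here $\dim X=2$. Since $e$ is not regular, $\V$ lies in the nilradical of some $\fp_\alpha$, and $X$ is a union of $\alpha$-lines. Apply Lemma \ref{lem:sl2}(ii).
\end{proof}

\begin{proposition}\label{prop:panels}
Let $\Orb$ satisfy one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of the introduction, and exclude the minimal orbit of $G_2$. Then $e$ is regular in a Levi subalgebra. If some weight is balanced on $X$, then $X_\sigma$ is smooth for every panel $\sigma$.
\end{proposition}

\begin{proof}
In case (b), the blocks of $\mathfrak l$ are the Jordan blocks of $e$. Passing to $M_\sigma$ merges two of them, so $X_\sigma$ is a two-row component of type $A$.

In case (c), $e$ is regular in a Levi subalgebra $\gl_{a_1}\oplus\dots\oplus\gl_{a_k}$ whose block sizes add up to the rank of $G$. Passing to $M_\sigma$ either merges two blocks or enlarges one block $\gl_a$ to $\so_{2a+1}$, $\spl_{2a}$ or $\so_{2a}$. The second possibility is covered by Lemma \ref{lem:smooth}(i) and (ii).

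In case (a), $e$ is conjugate to a sum of root vectors for pairwise orthogonal simple roots \cite{Pa}, so $\mathfrak l$ has type $A_1\times\dots\times A_1$. Choose simple roots for which both $\mathfrak l$ and $M_\sigma$ are standard. The diagram of $M_\sigma$ has one extra node. Only the connected component of that node contributes to $X_\sigma$, and its other nodes are all adjacent to the extra one. This leaves the following simple factors and orbits:
\begin{itemize}
\item $A_1$, $A_2$ or $A_3$, with two Jordan blocks;
\item $B_2=C_2$, with $[2^2,1]$ in $\so_5$ or $[2^2]$ in $\spl_4$;
\item $C_3$ with $[2^3]$, and $B_3$ with $[3,2^2]$;
\item $G_2$, with the minimal or the eight-dimensional orbit;
\item $D_4$ with $[3,2^2,1]$.
\end{itemize}
A factor $G_2$ occurs only when $G=G_2$, whose minimal orbit was excluded. For $D_4$, Lemma \ref{lem:attr} provides a balanced weight on $X_\sigma$, so $X_\sigma$ is smooth by Proposition \ref{prop:D4}. The other cases are covered by \cite{FM1} and Lemma \ref{lem:smooth}.
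\end{proof}

\section{Infinitesimal Characters}\label{sec:inf}

In this section $\Orb$ is again an arbitrary nilpotent orbit.

\subsection{The Infinitesimal Characters $Qu(\Orb)$}

Let $\mathcal W_\chi$ be the quotient of the finite $W$-algebra $U(\g,e)$ by the central character $\chi$. By definition, $\chi\in Qu(\Orb)$ when $\mathcal W_\chi$ has a one-dimensional representation.

A primitive ideal with associated variety $\overline\Orb$ and multiplicity one comes from such a representation; this is a result of Losev, recalled in \cite[\S1.2]{PT}. The unipotent ideal attached to $\Orb$ in \cite{LMM} is the kernel of a map from $U(\g)$ to a quantization of $\C[\Orb]$, so it has multiplicity one. Its infinitesimal character therefore lies in $Qu(\Orb)$. If $\g$ is classical and $\Orb$ is rigid, then $U(\g,e)$ has exactly one one-dimensional representation \cite[Theorem 1]{PT}. In that case $Qu(\Orb)$ consists of the unipotent character alone.

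We need two results on deformation quantization. Let $\mathcal N\subset\g$ be the nilpotent cone.

\begin{theorem}[{\cite[\S5]{Lo2}; see also \cite{HKM}}]\label{thm:D}
For each $\chi$ there is a graded $T$-equivariant formal quantization $\mathcal D$ of $\widetilde S$ with period $-\hbar\,c_1(\Lb_\chi)$. Its graded global sections form a finitely generated $\C[\hbar]$-algebra $\mathcal R$, with $\mathcal R/(\hbar)=\C[S\cap\mathcal N]$ and $\mathcal R/(\hbar-1)=\mathcal W_\chi$.
\end{theorem}

The sign convention for the period is immaterial here. Reversing it replaces $\mathcal W_\chi$ by its opposite algebra, which has the same one-dimensional representations.

\begin{theorem}[{\cite[\S1.1]{BGKP}}]\label{thm:BGKP}
Let $\mathcal D$ be a formal quantization of a smooth symplectic variety, with period $[\omega]+\hbar\omega_1+\hbar^2\omega_2+\cdots$, and let $U$ be a smooth closed Lagrangian subvariety. There is a canonical class $At\in H^2(U,\Omega^{\ge1})$ whose image in de Rham cohomology is $\omega_1|_U$. A complete $\hbar$-flat $\mathcal D$-module $\mathcal M$ with $\mathcal M/\hbar\mathcal M\cong\sO_U$ exists if and only if $At+\frac12c_1(K_U)=0$ and $\omega_i|_U=0$ for all $i\ge2$.
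\end{theorem}

\subsection{Quantizing a Component}

\begin{proposition}\label{prop:quant}
Let $U\subset X$ be a smooth $T$-stable dense open subset with $H^0(U,\sO)=\C$ and $H^1(U,\sO)^T=0$. If $K_U=\Lb_{2\chi}$ in $\Pic(U)\otimes\C$, then $\chi\in Qu(\Orb)$.
\end{proposition}

\begin{proof}
Take $\mathcal D$ as in Theorem \ref{thm:D} and restrict it to $\widetilde S\setminus(X\setminus U)$, in which $U$ is closed. The class $At+\frac12c_1(K_U)$ is $T$-invariant, and by hypothesis its de Rham class is zero. The kernel of $H^2(U,\Omega^{\ge1})\to H^2_{DR}(U)$ is a quotient of the rational $T$-module $H^1(U,\sO)$, so it has no nonzero invariants. Hence the class vanishes, and Theorem \ref{thm:BGKP} provides a module $\mathcal M$.

For $Y\in\mathfrak t$, the function $x\mapsto\langle x,Y\rangle$ on $S\cap\mathcal N$ is a Hamiltonian for the action of $Y$ on $\widetilde S$. It vanishes on $X$, since $\langle e,Y\rangle=0$. Lift it to $\hat Y\in\mathcal R$. Then $\hat Y\mathcal M\subset\hbar\mathcal M$, so $\partial_Y=\hbar^{-1}\hat Y$ is a $\C[[\hbar]]$-linear endomorphism of the sheaf $\mathcal M$. On $\mathcal M/\hbar\mathcal M=\sO_U$ it acts as the vector field of $Y$ plus a global function. That function is a constant $c_Y$.

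We show by induction that $\Gamma(U,\mathcal M/\hbar^k\mathcal M)$ is free of rank one over $\C[\hbar]/(\hbar^k)$. This is true for $k=1$. The exact sequence
$$0\longrightarrow\sO_U\xrightarrow{\ \hbar^k\ }\mathcal M/\hbar^{k+1}\mathcal M\longrightarrow\mathcal M/\hbar^k\mathcal M\longrightarrow0$$
has a connecting map $\Gamma(U,\mathcal M/\hbar^k\mathcal M)\to H^1(U,\sO)$, which commutes with $\partial_Y-c_Y$. This operator is nilpotent on the source, because $H^0(U,\sO)=\C$. On the target it is the action of $Y\in\mathfrak t$, which is semisimple. So the image lies in $H^1(U,\sO)^T=0$. The generator therefore lifts, and the induction continues.

We obtain a $\C[\hbar]$-algebra homomorphism $\mathcal R\to\C[\hbar]/(\hbar^k)$ for every $k$. Thus $\hbar$ is not nilpotent in the largest commutative quotient of $\mathcal R$. By the Nullstellensatz, $\mathcal R$ has a character with $\hbar\ne0$. Using the grading we can rescale it so that $\hbar=1$, and it is then a one-dimensional representation of $\mathcal W_\chi$.
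\end{proof}

\begin{corollary}\label{cor:smooth}
For any $G$ and $\Orb$, an algebraic datum on a smooth orbital variety has its infinitesimal character in $Qu(\Orb)$.
\end{corollary}

\begin{proof}
Here $X$ is smooth and projective. By \cite[\S3]{DLP}, it has an open subset which is a vector bundle over a smooth projective variety without odd cohomology, namely a component of the locus in $\B_e$ fixed by $h$. So $H^1(X,\sO)=0$. Apply Lemma \ref{lem:translate} and Proposition \ref{prop:quant} with $U=X$.
\end{proof}

\subsection{Exhaustion}

Let $\g$ be $\spl(E)$ or $\so(E)$, and let $\mu_1\ge\mu_2\ge\cdots$ be the column lengths of the partition of $\Orb$. Let $I$ be the set of positive odd integers if $\g=\spl(E)$, and the set of positive even integers if $\g=\so(E)$. Define $\chi_\Orb$ by concatenating the strings
\begin{equation}\label{eq:chi}
\Big(\frac{\mu_i}2,\ \frac{\mu_i}2-1,\ \dots,\ 1-\frac{\mu_{i+1}}2\Big),\qquad i\in I,
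\end{equation}
of length $(\mu_i+\mu_{i+1})/2$, together with $\rho(\so_{\mu_1})$ in the orthogonal case. This parameter is familiar from iterated theta lifting \cite{Ba}. For a rigid spherical orbit it is the character listed in \cite[\S4.2]{P}.

\begin{theorem}\label{thm:all}
Every nilpotent orbit $\Orb$ of type $B$, $C$ or $D$ contains a smooth orbital variety carrying an algebraic datum with infinitesimal character $\chi_\Orb$. Hence $\chi_\Orb\in GV(\Orb)\cap Qu(\Orb)$. If $\Orb$ is rigid, then $\chi_\Orb$ is its unipotent infinitesimal character.
\end{theorem}

\begin{proof}
Write $E=\bigoplus_jM_j\otimes S_j$, where $S_j$ is the $j$-dimensional irreducible module for the triple $(e,h,f)$. The space $M_j$ is symplectic for $j\in I$ and orthogonal otherwise. For $j\in I$ choose a Lagrangian splitting $M_j=A_j\oplus A_j^*$, and put $a_j=\dim A_j=(\mu_j-\mu_{j+1})/2$. Let $t\in\g_e$ act by $1$ on each $A_j$, by $-1$ on each $A_j^*$, and by $0$ on the other $M_j$.

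All eigenvalues of $h+t$ on $E$ have the same parity, and the positive ones lie in $I$. So $h+t$ defines an even grading of $\g$ with $e\in\g_2$. Let $\fp=\g_{\ge0}$ and $\fu=\g_{\ge2}$. After conjugation we may assume that $B\subset P$.

We first show that $\V=Pe$ is an orbital variety. The symplectic form on $[\g,e]$ pairs $[\g_i,e]$ with $[\g_{-2-i},e]$. Since the grading is even, $[\fp,e]$ is Lagrangian, and $\dim\V=\frac12\dim\Orb$. On $\g_e$, the eigenvalues of $h$ are nonnegative and those of $t$ are at least $-2$. By evenness,
$$\g_e\cap\g_{<0}=\bigoplus_{j\in I}S^2A_j^* .$$
So $P_e$ contains the unipotent radical of $G_e$ and a Siegel parabolic subgroup of each $Sp(M_j)$, and $G_e/P_e$ is complete. It follows that $PG_e$ is closed in $G$ and that $\V$ is closed in $\Orb$. As $\V\subset\fu\subset\n$, it is an orbital variety. Being homogeneous, it is smooth.

Next we find the datum. A Levi factor of $\fp_e$ is the sum of the $\gl(A_j)$ for $j\in I$ and the $\so(M_j)$ for $j\notin I$. The Killing form identifies $\fu/[\fp,e]$ with the dual of $\g_e\cap\g_{<0}$. Therefore, as characters of $\fp_e$,
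$$-\tfrac12\tr\big(\,\cdot\,|\,T_e\V\big)=-\rho(\fu)+\sum_{j\in I}\frac{a_j+1}2\,\tr_{A_j},$$
where $\rho(\fu)$ is half the trace on $\fu$. For $i\in I$, the $i$-eigenspace of $h+t$ on $E$ is $E_i\cong A_i\oplus\bigoplus_{j>i}M_j$. So $\tr_{E_i}$ is a character of $\fp$ that restricts to $\tr_{A_i}$, and the right side is the restriction of the character
$$\lambda=-\rho(\fu)+\sum_{i\in I}\frac{a_i+1}2\,\tr_{E_i}$$
of $\fp$. Choose $m$ divisible enough that $2m\lambda$ defines a character of $P$ which agrees with the action on the fiber of $K_\V^m$ on all components of $P_e$. Since $\V=P/P_e$, the bundle $K_\V^m$ then has a nowhere vanishing section of weight $2m\lambda$. This is an algebraic datum.

The Levi factor of $\fp$ is the sum of the $\gl(E_i)$, together with $\so_{\mu_1}$ in the orthogonal case. On $\gl(E_i)$, the weight $\lambda+\rho$ is a string of length $\dim E_i=(\mu_i+\mu_{i+1})/2$ centered at $(a_i+1)/2$. This is the string \eqref{eq:chi}. On $\so_{\mu_1}$ it is $\rho(\so_{\mu_1})$. So $\lambda+\rho=\chi_\Orb$. The remaining assertions follow from Corollary \ref{cor:smooth} and the description of $Qu(\Orb)$ for rigid orbits.
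\end{proof}

Induced orbits carry further characters. Let $G$ be classical and let $P=LU$ be a standard parabolic subgroup, with nilradical $\fu$. Let $\Orb_L$ be a nilpotent orbit for $L$ that is zero in each factor of type $A$. Define $\chi_{\Orb_L}$ to be $\rho$ on those factors and to be given by \eqref{eq:chi} on the remaining one.

\begin{proposition}\label{prop:ind}
Let $\Orb$ be induced from $\Orb_L$, and let $x\in\Orb\cap(\Orb_L+\fu)$. Then $\chi_{\Orb_L}+\nu\in GV(\Orb)$ for every character $\nu$ of $\fp$ that vanishes on $\fp_x$.
\end{proposition}

\begin{proof}
By \cite{LS}, $\dim\Orb=\dim\Orb_L+2\dim\fu$, and $\Orb\cap(\overline{\Orb}_L+\fu)$ is the single orbit $Px$. Let $\V_L$ be the variety of Theorem \ref{thm:all}. Then $\V=(\V_L+\fu)\cap\Orb$ is a smooth orbital variety. The product of the form on $\V_L$ with a power of the volume form on $\fu$ is a datum on $\V$ with character $\chi_{\Orb_L}$.

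The weight $\nu$ is a complex linear combination of algebraic characters of $P$ that are trivial on $P_x$. These define units on $Px$, and hence on $\V$, where they are $Q$-eigenvectors. Multiplying the half-density by suitable complex powers of their absolute values adds $\nu$ to its weight.
\end{proof}

This recovers the characters that \cite{P} finds for the model orbits which are not rigid. Those orbits are induced from the zero orbit of a maximal Levi subalgebra. One takes $\nu=0$, and in type $C_n$ with $n>2$ also $\nu=\frac12\tr$.

\subsection{Inclusion in $Qu(\Orb)$}

\begin{theorem}\label{thm:ic}
Suppose that $\Orb$ is spherical, or that $G$ has type $A$, or that $G$ has type $B$, $C$ or $D$ and every part of $\Orb$ greater than $1$ has even multiplicity. Then $GV(\Orb)\subset Qu(\Orb)$. If in addition $G$ has type $B$, $C$ or $D$ and $\Orb$ is rigid, then $GV(\Orb)=\{\chi_\Orb\}$.
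\end{theorem}

\begin{proof}
Let $\chi$ come from a datum on $\V$. By Lemma \ref{lem:translate} it is balanced on $X$. Unless $\Orb$ is the minimal orbit of $G_2$, Proposition \ref{prop:panels} shows that the hypothesis of Proposition \ref{prop:U} holds. Proposition \ref{prop:quant} then gives $\chi\in Qu(\Orb)$.

For the minimal orbit of $G_2$, let $\alpha$ be the long simple root and $\beta$ the short one. The only orbital variety is the closure of $Be_\alpha$ in $\Orb$. It is stable under $P_\beta$, so $\lambda(\beta^\vee)=0$. Its tangent space at $e_\alpha$ is $\g_\alpha+\g_{\alpha+\beta}+\g_{2\alpha+3\beta}$. The element $Y=3\alpha^\vee+2\beta^\vee$ centralizes $e_\alpha$ and has trace $4$ on this space, so $\lambda(Y)=-2$ by \eqref{eq:iso}. Thus $\chi(\alpha^\vee)=\frac13$ and $\chi(\beta^\vee)=1$. This is the infinitesimal character of the Joseph ideal \cite{Jo1}, which is the unipotent ideal of the minimal orbit. So $\chi\in Qu(\Orb)$.

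The last assertion follows from the first and from Theorem \ref{thm:all}.
\end{proof}

The same proof applies to any orbit that is regular in a Levi subalgebra and has smooth panel components $X_\sigma$. For instance, it covers the rigid non-spherical orbit $A_2+A_1$ of $E_8$, for which every $M_\sigma$ has only factors of type $A$. For the remaining rigid orbits of classical groups, the open problem is to control the singular components of Springer fibers whose centralizer has rank at most one.

\end{document}
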